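\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Co}{\mathbf{Co}}
\newcommand{\Csub}{\mathbf{Csub}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\BOX}{\mathbf{BOX}}
\newcommand{\CC}{\mathbf{SUB}(\mathcal{LO})}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\es}{\varnothing}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\gf}{\varphi}
\newcommand{\Di}{\textup{(D)}}
\newcommand{\Z}[1]{\textup{(Z$_{#1}$)}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fil}{Fil}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
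\newtheorem{known}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Convex sublattices of products of chains]
{Sublattices of lattices of convex sublattices.\\
The case of products of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06B20, 06B15, 06A07, 08B05}
\keywords{Lattice, embedding, chain, convex sublattice, variety, finite basis}

\begin{abstract}
Let $\BOX_d$ be the class of lattices embeddable into products of
lattices of convex sublattices of products of $d$ chains, and define
$\BOX_\infty$ likewise from arbitrary distributive lattices. Semenova and
Wehrung proved that $\BOX_1$ is a finitely based variety, and that a
finite member with $n$ join-irreducible elements can be represented on
chains with at most $n^2$ points in total. We establish the following.
\begin{itemize}
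\item[(1)] $\BOX_d$ is a finitely based variety for every
$1\leq d\leq\infty$. Four explicit identities define $\BOX_\infty$.
\item[(2)] The bound $n^2$ can be replaced by $\lfloor(n+1)^2/4\rfloor$,
which is optimal for every $n\geq4$.
\item[(3)] If distributive lattices are replaced by another self-dual,
finitely based variety, then the resulting class need not be a variety,
and the variety that it generates need not be finitely based.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Write $\Co(P)$ for the lattice of order-convex subsets of a poset $P$.
M.~Semenova and F.~Wehrung showed that the lattices embeddable into some
$\Co(P)$ form a finitely based variety \cite{SW1}, and that this remains
true if the length of $P$ is bounded \cite{SW2}. The main result of their
third paper \cite[Theorem~8.2]{SW3} deals with chains.

\begin{known}[Semenova and Wehrung]\label{T:SW}
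The lattices embeddable into products $\prod_{i\in I}\Co(T_i)$, with all
$T_i$ chains, form a variety $\CC$, defined by five identities. For a
finite member with $n$ join-irreducible elements, one can arrange that
$\sum_{i\in I}|T_i|\leq n^2$.
\end{known}

Posets that are trees were treated later in \cite{SZ}, and
representations on a single chain in \cite{DF}. We extend
Theorem~\ref{T:SW} in another direction. For a lattice $L$, let
$\Csub(L)$ be the lattice of its convex sublattices, including $\es$.
Thus $\Co(T)=\Csub(T)$ for a chain $T$. The convex sublattices of a
product $T_1\times\dots\times T_d$ of chains are the \emph{boxes}
$X_1\times\dots\times X_d$ with $X_i\in\Co(T_i)$. For a variety $\VV$, let
$\Csub(\VV)$ be the variety generated by the $\Csub(L)$ with $L\in\VV$.
Let $\bD$ be the variety of distributive lattices.

\begin{known}[Slav\'\i k \cite{Sl}]
The variety $\Csub(\bD)$ is locally finite.
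\end{known}

Problem~9 of \cite{SW3} asks whether $\Csub(\bD)$ is finitely based, and
whether the same holds for $\Csub(\VV)$ whenever $\VV$ is self-dual and
finitely based. Problem~10 asks for a description, and a finite basis, of
the class of join-semidistributive members of $\Csub(\bD)$. We know of no
earlier solution to either problem.

Let $\cT_d$ be the class of lattices isomorphic to a product of $d$
chains, and put $\cT_\infty=\bD$. For $1\leq d\leq\infty$, let $\BOX_d$ be
the class of lattices embeddable into a product
\[
\prod_{i\in I}\Csub(D_i),\qquad\text{with all }D_i\in\cT_d.
\]
So $\BOX_1=\CC$. Our results are as follows.
\begin{itemize}
\item[(1)] \emph{For every $1\leq d\leq\infty$, the class $\BOX_d$ is a
finitely based variety} (Theorems~\ref{T:Inf} and~\ref{T:Main}). These
varieties are distinct. The largest is $\Csub(\bD)$, and it is defined by
four explicit identities in five variables.

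\item[(2)] The join-semidistributive members of $\Csub(\bD)$ form a
finitely based variety, whose generators we describe
(Corollary~\ref{C:SD}). This solves Problem~10.

\item[(3)] The optimal bound in Theorem~\ref{T:SW} is
$\lfloor(n+1)^2/4\rfloor$, for every $n\geq4$ (Theorem~\ref{T:Size}).

\item[(4)] Statement (1) does not extend to all self-dual, finitely based
varieties: both the finite basis and the closure under homomorphic images
may fail (Theorems~\ref{T:Ex1} and~\ref{T:Ex2}). So the two questions of
Problem~9 have the answers yes and no, respectively.
\end{itemize}

The proof of Theorem~\ref{T:SW} relies on minimal join-covers in
join-semidistributive lattices, and join-semidistributivity already fails
in $\BOX_2$. We dualize the use of filter lattices and minimal covers in
\cite{SW1,SW3}, and thereby reduce to lattices with a Helly property. In
those, maximal disjoint pairs play the part of the complementary
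halfspaces of a median algebra. For finite $d$, the main step is then a
Covering Lemma for posets with an involution (Lemma~\ref{L:Cov}). It is a
constrained version of a consequence of T.~Fleiner's theorem on symmetric
chains \cite{Fl}. The link between chains of halfspaces and embeddings
into grids is due, for graphs, to D.~Eppstein \cite{Ep}. The Covering
Lemma uses Ramsey's Theorem, so for $2\leq d<\infty$ we bound the number
of variables in a basis but do not write a basis down.

We write $\J(L)$ and $\M(L)$ for the sets of join- and meet-irreducible
elements of $L$, and $L\op$ for the dual lattice. If $L$ is finite, $m^*$
is the upper cover of $m\in\M(L)$. A \emph{meet-cover} of $m\in\M(L)$ is a
pair $(x,y)$ with $x\wedge y\leq m$ and $x,y\nleq m$. We call $m$
\emph{prime} if it has no meet-cover. We use J\'onsson's Lemma \cite{J67}
in the following form: every finitely subdirectly irreducible lattice in
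the variety generated by a class $\mathcal K$ is a homomorphic image of a
sublattice of an ultraproduct of members of $\mathcal K$.

\section{Intervals and Helly lattices}

The closed intervals of a lattice $L$, together with $\es$, form a
sublattice $\Int(L)$ of $\Csub(L)$. The join of $[a,b]$ and $[c,e]$ is
$[a\wedge c,b\vee e]$. Their meet is $[a\vee c,b\wedge e]$ if $a\leq e$
and $c\leq b$, and is empty otherwise. Let $\Id L$ be the ideal lattice
of $L$, and $\Fil L$ the filter lattice under reverse inclusion. Every
variety, and every class $\cT_d$, is closed under $\Id$, $\Fil$, and
ultraproducts.

\begin{lemma}\label{L:Int}
The lattice $\Csub(L)$ embeds into $\Int(\Fil\Id L)$.
\end{lemma}

\begin{proof}
The map $C\mapsto(\up C,\dn C)$ is a bijection from the nonempty convex
sublattices of $L$ onto the pairs $(F,I)\in\Fil L\times\Id L$ with
$F\cap I\neq\es$. Both $\Fil L$ and $\Id L$ are naturally sublattices of
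$\Fil\Id L$, where $F\leq I$ means exactly that $F\cap I\neq\es$. Hence
$\Csub(L)$ is order-isomorphic to the sublattice formed by $\es$ and these
intervals $[F,I]$.
\end{proof}

So we may replace $\Csub$ by $\Int$ in the definitions of $\BOX_d$ and
$\Csub(\VV)$. As $\Int$ commutes with ultraproducts, $\BOX_d$ is a
quasivariety. In particular, a lattice lies in $\BOX_d$ as soon as its
finitely generated sublattices do.

\begin{lemma}\label{L:Zero}
Let $\VV$ be a self-dual variety, let $L\in\VV$, and let $\pi$ be a
homomorphism from a sublattice $K_1$ of $\Int(L)$ onto a lattice
$K\notin\VV$ with zero. Then $\pi^{-1}\{0\}=\{\es\}$.
\end{lemma}

\begin{proof}
For $X=[a,b]$, the filter $\up X$ of $\Int(L)$ is isomorphic to
$(\dn a)\op\times\up a\in\VV$. If $\pi(X)=0$, then
$K=\pi(K_1\cap\up X)\in\VV$, a contradiction.
\end{proof}

\begin{definition}
A lattice with zero is a \emph{Helly lattice} if $\up a$ is distributive
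for every $a\neq0$, and any three elements with nonzero pairwise meets
have a nonzero meet.
\end{definition}

The nonzero elements then form the dual of a median semilattice in the
sense of M.~Sholander \cite{Sh}. The formulas above show that $\Int(D)$ is
a Helly lattice for $D\in\bD$. A sublattice of a Helly lattice that
contains the zero is a Helly lattice. The distributivity of proper filters
already appears in \cite{Sl}, and (ii) below reproves Slav\'\i k's theorem.

\begin{lemma}\label{L:Helly}
The following hold in any Helly lattice.
\begin{itemize}
\item[(i)] If $a_1\wedge\dots\wedge a_k\neq0$, then
$t\vee\bigwedge_ia_i=\bigwedge_i(t\vee a_i)$. In particular, $x\wedge y=0$
for every meet-cover $(x,y)$ of a meet-irreducible element.
\item[(ii)] An $n$-generated sublattice has at most $2^{2^n}$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), put $a=\bigwedge_ia_i$ and compute in $\up a$, with $t\vee a$ in
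place of $t$. By (i), the join of two nonzero meets $\bigwedge_ia_i$ and
$\bigwedge_jb_j$ is $\bigwedge_{i,j}(a_i\vee b_j)$. So the meets of joins
of generators form a sublattice, which gives (ii).
\end{proof}

\section{The identities \Di, \Z1, \Z2, and \Z3}

Put $s=t\vee\bigl(v\wedge(u\vee(x\wedge y))\bigr)$, and consider the
following identities:
\begin{gather}
t\vee(x\wedge y\wedge z)=
(t\vee(x\wedge y))\wedge(t\vee(x\wedge z))\wedge(t\vee(y\wedge z)),
\tag{D}\\
(t\vee x)\wedge(t\vee y)\wedge s\leq t\vee(x\wedge y)\vee(u\wedge v),
\tag{Z$_1$}\\
\bigl[t\vee\bigl(v\wedge(u\vee x)\wedge(u\vee y)\bigr)\bigr]\wedge
\bigl[t\vee\bigl(u\wedge(v\vee(x\wedge y))\bigr)\bigr]\leq s,
\tag{Z$_2$}\\
(t\vee u)\wedge(t\vee v)\wedge
\bigl[t\vee\bigl(v\wedge(u\vee(y\wedge(x\vee(u\wedge v))))\bigr)\bigr]
\leq s.\tag{Z$_3$}
\end{gather}
Up to duality, \Di\ is A.~Huhn's $2$-distributive law \cite{Hu}.

\begin{lemma}\label{L:Sat}
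Every Helly lattice satisfies \Di\ and \Z1--\Z3.
\end{lemma}

\begin{proof}
We use Lemma~\ref{L:Helly}(i). If two of $x,y,z$ have meet $0$, both sides
of \Di\ equal $t$. Otherwise $x\wedge y\wedge z\neq0$, and that lemma
gives \Di.

If $x\wedge y\neq0$, then $(t\vee x)\wedge(t\vee y)=t\vee(x\wedge y)$, and
the first bracket of \Z2 equals $s$. If $x\wedge y=0$, then both $s$ and
the second bracket of \Z2 equal $t\vee(u\wedge v)$. This proves \Z1 and
\Z2. Finally, if $u\wedge v\neq0$, then
$(t\vee u)\wedge(t\vee v)=t\vee(u\wedge v)\leq s$, and if $u\wedge v=0$,
then the bracket of \Z3 equals $s$.
\end{proof}

\begin{proposition}\label{P:Subd}
A lattice $L$ satisfying \Di\ and \Z1--\Z3 embeds into a product of Helly
lattices, each of which is a homomorphic image of $\Id L$.
\end{proposition}

\begin{proof}
We work in $\Id L$, which satisfies the same identities. By Zorn's Lemma,
whenever $a\nleq b$ there is a meet-irreducible $m\geq b$ with
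$a\nleq m$. As meets distribute over directed joins, every meet-cover of
$m$ lies, componentwise, below a maximal one. Note that if $(u,v)$ is a
maximal meet-cover of $m$ and $u_1>u$, then $u_1\wedge v\nleq m$.

The components of a maximal meet-cover $(u,v)$ of $m$ are
meet-irreducible. Indeed, $u$ is not the unit, as $v\nleq m$. If
$u=u_1\wedge u_2$ with $u_1,u_2>u$, then \Di\ expresses $m$ as the meet of
$m\vee u$, $m\vee(u_1\wedge v)$, and $m\vee(u_2\wedge v)$, all larger
than $m$.

\smallskip\noindent\emph{Claim. Let $(u,v)$ be a maximal meet-cover of
$m$, and let $(x,y)$ be a maximal meet-cover of either $m$ or $u$. Then
$x\wedge y=u\wedge v$.}
\smallskip

Put $t=m$. In the first case, the right side of \Z1 is $m$, so $s=m$, and
maximality gives $x\wedge y\leq u$. By symmetry, $x\wedge y=u\wedge v$.

In the second case, $x\wedge y\leq u$ and $s=m$. As
$(u\vee x)\wedge(u\vee y)>u$, the first bracket of \Z2 is larger than $m$.
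So the second equals $m$, whence $x\wedge y\leq v$. Likewise, the bracket
of \Z3 equals $m$. The maximality of $(u,v)$ gives
$y\wedge(x\vee(u\wedge v))\leq u$, and then that of $(x,y)$ gives
$u\wedge v\leq x$. Symmetrically, $u\wedge v\leq y$. This proves the Claim.

\smallskip
Fix a meet-irreducible $m$. It suffices to find a homomorphism $h$ onto a
Helly lattice such that $a\nleq m$ implies $h(a)\nleq h(m)$. If $m$ is
prime, the two-element lattice will do. Otherwise fix a maximal meet-cover
$(u,v)$ of $m$ and put $z=u\wedge v$. Let $E$ be the least set that
contains $m$ and the components of all maximal meet-covers of its members.
By the Claim and induction, all these meet-covers have meet $z$, and $z$
is a lower bound of $E$. Put
\[
h(a)=\{e\in E\mid a\nleq e\}.
\]
Then $h(a\vee b)=h(a)\cup h(b)$ and $h(z)=\es$. The kernel of $h$ is a
congruence. Indeed, let $h(a)=h(b)$ and $a\wedge c\leq e\in E$. If
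$a\leq e$ or $c\leq e$, then $b\wedge c\leq e$. Otherwise $(a,c)$ lies
below a maximal meet-cover $(x,y)$ of $e$. Then $x\in E$, so $b\leq x$,
and again $b\wedge c\leq e$.

We check that the range of $h$ is a Helly lattice. If
$h(a\wedge b)\neq\es$, then $a\wedge b\nleq z$, so $(a,b)$ is a meet-cover
of no member of $E$, that is, $h(a\wedge b)=h(a)\cap h(b)$. Hence the
filter above any nonzero element is a lattice of sets. Now suppose that
$h(a_i\wedge a_j)\neq\es$ for all $i,j<3$, while
$h(a_0\wedge a_1\wedge a_2)=\es$. By \Di\ with $t=u$, the element $u$ lies
above some $a_i\wedge a_j$, hence above some $a_i$. Similarly, $v$ lies
above some $a_j$. Thus $a_i\wedge a_j\leq z$, a contradiction.
\end{proof}

\section{The construction}

Throughout this section, $K$ is a finite Helly lattice and $d$ is a
positive integer.

A \emph{wall} of $K$ is a pair $(x,y)$ of nonzero elements that is
componentwise maximal subject to $x\wedge y=0$. Its components belong to
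$\M(K)$: if $x=x_1\wedge x_2$ with $x_1,x_2>x$, then $x_1,x_2,y$ violate
the Helly property.

\begin{definition}
A \emph{$d$-grid} of $K$ is a sequence $U_1,V_1,\dots,U_d,V_d$ of possibly
empty chains in $\M(K)$ such that every wall belongs to some
$U_i\times V_i$ or $V_i\times U_i$. The members of these chains are the
\emph{entries} of the grid. The grid is \emph{full} if every nonzero
element of $\M(K)$ is an entry.
\end{definition}

\begin{lemma}\label{L:G2H}
For every $d$-grid, there are $D\in\cT_d$ and a homomorphism
$\gf\colon K\to\Int(D)$ such that $\gf(a)\nsubseteq\gf(m)$ whenever
$a\nleq m$ and $m$ is either $0$ or an entry. If the grid is full, then
$\gf$ is an embedding.
\end{lemma}

\begin{proof}
Let $T_i$ be the disjoint union of the chain $U_i\cup\{1\}$ and a reversed
copy $\{\bar v\mid v\in V_i\cup\{1\}\}$ of $V_i\cup\{1\}$. Declare
$\bar v<u$ if $u\wedge v\neq0$, and $u<\bar v$ otherwise. The $\bar v$
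below $u$ form an initial segment that grows with $u$, so $T_i$ is a
chain. Put $D=\prod_iT_i$.

For $a\neq0$, let $u_i(a)$ and $v_i(a)$ be the least elements above $a$ in
$U_i\cup\{1\}$ and $V_i\cup\{1\}$. These maps preserve joins and, by
Lemma~\ref{L:Helly}(i), nonzero meets. Put $\gf(0)=\es$ and
\[
\gf(a)=\prod_i\bigl[\,\overline{v_i(a)},\,u_i(a)\,\bigr]
\quad\text{for }a\neq0.
\]
This box is nonempty, as $u_i(a)\wedge v_i(a)\geq a$. So $\gf$ preserves
joins and nonzero meets. If $a,b\neq0$ and $a\wedge b=0$, then $(a,b)$ lies
below a wall, say one in $U_i\times V_i$. Then $u_i(a)\wedge v_i(b)=0$, so
$u_i(a)<\overline{v_i(b)}$ and $\gf(a)\cap\gf(b)=\es$. Hence $\gf$ is a
homomorphism. If $0\neq m\in U_i$ and $a\nleq m$, then $u_i(a)>m=u_i(m)$,
and similarly for $V_i$. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{L:H2G}
Let $D\in\cT_d$, and let $\gf\colon K\to\Int(D)$ be a homomorphism with
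$\gf^{-1}\{\es\}=\{0\}$. Then some $d$-grid has among its entries all
nonzero $m\in\M(K)$ with $\gf(m)\neq\gf(m^*)$.
\end{lemma}

\begin{proof}
For $a\neq0$, write $\gf(a)=\prod_i[l_i(a),r_i(a)]$. The map $r_i$
preserves joins and nonzero meets, and so does $l_i$ for the reversed
order. Let $u_i(a)$ be the largest element with the same image under $r_i$
as $a$, and let $U_i$ be the set of all $u_i(a)$ other than $1$. As $r_i$
takes values in a chain, $U_i$ is a chain in $\M(K)$. Define $v_i(a)$ and
$V_i$ from $l_i$ in the same way.

For a wall $(x,y)$, the boxes $\gf(x)$ and $\gf(y)$ are disjoint, say
$r_i(x)<l_i(y)$. Then $\gf(u_i(x))\cap\gf(v_i(y))=\es$, so by maximality
$(x,y)=(u_i(x),v_i(y))\in U_i\times V_i$. Finally, $\gf(m)\neq\gf(m^*)$
implies that $m=u_i(m)$ or $m=v_i(m)$ for some $i$.
\end{proof}

\begin{corollary}\label{C:Crit}
The lattice $K$ belongs to $\BOX_d$ if and only if every nonprime
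$m\in\M(K)$ is an entry of some $d$-grid.
\end{corollary}

\begin{proof}
Sufficiency follows from Lemma~\ref{L:G2H}, since each prime element gives
a homomorphism onto the two-element lattice. Conversely, let $K\in\BOX_d$
and let $(x,y)$ be a meet-cover of $m$. Then $x\wedge y=0$, so $m\neq0$.
Some homomorphism $\gf\colon K\to\Int(D)$ with $D\in\cT_d$ separates $m$
from $m^*$. As $m=m\vee(x\wedge y)$ and $m^*\leq(m\vee x)\wedge(m\vee y)$,
the lattice $\gf(K)$ is not distributive. Hence $\gf(0)=\es$. Also
$\gf(a)\neq\es$ for $a\neq0$, as otherwise $\gf(K)=\gf(\up a)$. Now apply
Lemma~\ref{L:H2G}.
\end{proof}

\section{The Covering Lemma}

By a \emph{symmetric poset} we mean a finite poset with an order-reversing
involution $p\mapsto p'$ such that $p\nleq p'$ for all $p$. A subset $Q$
is \emph{symmetric} if $Q'=Q$. A \emph{$d$-covering} of $Q$ is a sequence
of possibly empty chains $C_1,\dots,C_d$ with $Q=\bigcup_i(C_i\cup C_i')$.
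Coverings restrict to symmetric subsets.

The walls of a finite Helly lattice $K$ form a symmetric poset $\W(K)$, in
which $(x,y)'=(y,x)$, and $(x,y)\leq(u,v)$ means that $x\leq u$ and
$v\leq y$.

\begin{lemma}\label{L:GridCov}
An element $m\in\M(K)$ is an entry of a $d$-grid if and only if $\W(K)$
has a $d$-covering in which the first component of every member of $C_1$
is comparable with $m$.
\end{lemma}

\begin{proof}
Given a grid, we may assume that $m\in U_1$. By the maximality of walls,
each $C_i=\W(K)\cap(U_i\times V_i)$ is a chain. Conversely, let $U_i$ and
$V_i$ be the projections of $C_i$, and add $m$ to $U_1$.
\end{proof}

The next lemma is essentially contained in Fleiner's min-max theorem
\cite{Fl}. We include a proof, based on the correspondence with matchings
used in \cite{Ep}. We need Gallai's Lemma \cite[Theorem~3.1.13]{LP}: if
every vertex of a finite graph is missed by some maximum matching, then a
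maximum matching misses exactly one vertex in each connected component.

\begin{lemma}\label{L:Fl}
A symmetric poset with no $d$-covering has a symmetric subset with at most
$4d+2$ elements and no $d$-covering.
\end{lemma}

\begin{proof}
Make any symmetric poset $Q$ into a graph by joining $p$ and $q$ when
$p'<q$. Then $Q$ has a $d$-covering if and only if some matching misses at
most $2d$ vertices. Indeed, given a covering, we may take all $C_i$ and
$C_i'$ pairwise disjoint, and match $p'$ with $q$ whenever $p<q$ are
consecutive in some $C_i$. Conversely, add all pairs $\{p,p'\}$ to a
matching. Each resulting component can be read as
$p_1,p_1',p_2,p_2',\dots$ with $p_1<p_2<\cdots$. So it is a path with two
missed ends, and it yields one chain of a covering.

Now let $Q$ be a minimal symmetric subset with no $d$-covering. By parity,
every matching of $Q$ misses at least $2d+2$ vertices. For each $p\in Q$, a
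$d$-covering of $Q\setminus\{p,p'\}$ therefore yields a maximum matching
of $Q$ that misses $p$ and $p'$. By Gallai's Lemma, $p$ and $p'$ always
lie in different components. A chain $p<q<r$ would give the path
$q,p',r,q'$. So chains have at most two elements, and
$|Q\setminus\{p,p'\}|\leq4d$.
\end{proof}

\begin{lemma}[The Covering Lemma]\label{L:Cov}
For every positive integer $d$ there is an integer $N(d)$ with the
following property. Let $P$ be a symmetric poset, $A$ a lower subset, and
$B$ an upper subset, with $A\cap B=\es$. Call a symmetric subset
\emph{good} if it has a $d$-covering with $C_1\subseteq A\cup B$. If all
symmetric subsets with at most $N(d)$ elements are good, then $P$ is good.
\end{lemma}

\begin{proof}
We assume that $P$ is not good while all its proper symmetric subsets are,
and we bound $|P|$ in terms of $d$. If $P$ has no $d$-covering, then
$|P|\leq4d+2$ by Lemma~\ref{L:Fl}. So suppose that it has one. Then its
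antichains have at most $2d$ elements.

\smallskip\noindent\textbf{Step 1: small blocking sets.}
Let $a\in A\cup\{-\infty\}$ and $b\in B\cup\{+\infty\}$, with $a<b$. Say
that a symmetric subset \emph{blocks} $(a,b)$ if it has no $d$-covering
with $C_1\subseteq\dn a\cup\up b$. The set $P$ blocks $(a,b)$, as it is
not good.

Add new elements $x,x'$ to $P$, with $p<x$ and $x'<p'$ for $p\leq a$, and
with $x<p$ and $p'<x'$ for $p\geq b$. The result is a symmetric poset,
because $a<b$, while $x<p<x'$ would give $b\leq b'$ and $x'<p<x$ would
give $a'\leq a$. A symmetric set $O\subseteq P$ blocks $(a,b)$ exactly
when $O\cup\{x,x'\}$ has no $d$-covering. By Lemma~\ref{L:Fl}, and since
$P$ has a $d$-covering, some set with at most $4d$ elements blocks $(a,b)$.

For $p\in P$, choose a covering showing that $P\setminus\{p,p'\}$ is good.
Put $a_p=\max(C_1\cap A)$ and $b_p=\min(C_1\cap B)$, where
$\max\es=-\infty$ and $\min\es=+\infty$. Then $a_p<b_p$, and
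\begin{equation}\label{E:NoBlock}
\text{no symmetric subset of }P\setminus\{p,p'\}\text{ blocks }(a_p,b_p).
\end{equation}
Choose $O_p$ blocking $(a_p,b_p)$, with $|O_p|\leq4d$. Then $p\in O_p$.
List its elements as $o_p^c$, for $c=\pm1,\pm2,\dots$, so that $o_p^1=p$
and $o_p^{-c}=(o_p^c)'$. Call $(a_p,b_p,(o_p^c)_c)$ the \emph{tuple} of $p$.

\smallskip\noindent\textbf{Step 2: three homogeneous tuples.}
Enumerate $P$. Color each pair $p,q$, with $p$ listed first, by the
lengths of their tuples, the order relations among all positions of the
two tuples, and the positions occupied by elements of $A$. The number of
colors is bounded in terms of $d$. By Ramsey's Theorem, it suffices to
derive a contradiction from a homogeneous sequence $p_1,\dots,p_{2d+1}$.

Write $a_i,b_i,o_i^c,O_i$ for the data attached to $p_i$. By the bound on
antichains, each of the sequences $a,b,o^c$ is constant, increasing, or
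decreasing; the last two words are meant strictly. From now on we use only
the indices $1,2,3$. For any two of our sequences $f$ and $g$, the truth
of $f_i\leq g_j$ depends only on the sign of $j-i$, and the truth of
$f_i\in A$ does not depend on $i$. It follows that
\begin{equation}\label{E:Shift}
\begin{gathered}
\text{if $f_i\leq g_j$ and $f_2\nleq g_2$, then either $i<j$ and $f,g$
are increasing,}\\
\text{or $i>j$ and $f,g$ are decreasing.}
\end{gathered}
\end{equation}
Indeed, $i\neq j$. Suppose that $i<j$, the other case being symmetric. If
$f$ is not increasing, then $f_2\leq f_1\leq g_2$. If $g$ is not
increasing, then $f_2\leq g_3\leq g_2$.

If $p_2=o_1^c$, then also $p_3=o_1^c$, which is absurd. Thus
$p_2\notin O_1$, and similarly $p_2\notin O_3$. By \eqref{E:NoBlock}, no
symmetric subset of $O_1\cup O_3$ blocks $(a_2,b_2)$.

Exchanging the indices $1$ and $3$ if needed, we may assume that $a$ is
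not decreasing. If $b_3\leq b_2$, then $O_3$ blocks $(a_2,b_2)$, which we
have excluded. So $b$ is increasing.

\smallskip\noindent\textbf{Step 3: mixing $O_1$ and $O_3$.}
Put $\tau(c)=\tau(-c)=3$ if $o^c$ is increasing with terms in $A$, and put
$\tau(c)=1$ for all remaining $c$. The elements $s^c=o^c_{\tau(c)}$ form a
symmetric subset $S$ of $O_1\cup O_3$. We claim that
\begin{equation}\label{E:Mix}
s^c\leq s^e\Rightarrow o_2^c\leq o_2^e,\qquad
s^c\leq a_2\Rightarrow o_2^c\leq a_2,\qquad
b_2\leq s^c\Rightarrow b_2\leq o_2^c.
\end{equation}
We apply \eqref{E:Shift} to each implication. Suppose that the first
fails. After replacing $(c,e)$ by $(-e,-c)$ if needed, $o^c$ and $o^e$ are
increasing, $\tau(c)=1$, and $\tau(e)=3$. Then $s^c\notin A$ and
$s^e\in A$, although $A$ is a lower subset. If the second fails, then $o^c$
is increasing and $\tau(c)=1$. So $s^c\notin A$, although
$s^c\leq a_2\in A$. If the third fails, then $o^c$ is increasing and
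$\tau(c)=3$, so $s^c\in A\cap B$. This proves \eqref{E:Mix}.

Since $S$ does not block $(a_2,b_2)$, it has a $d$-covering with
$C_1\subseteq\dn a_2\cup\up b_2$. By \eqref{E:Mix}, the sets
$\{o_2^c\mid s^c\in C_i\}$ form a covering of $O_2$ of the same kind. This
contradicts the choice of $O_2$.
\end{proof}

\section{The representation theorems}

\begin{theorem}\label{T:Inf}
The following conditions on a lattice $L$ are equivalent:
\begin{itemize}
\item[(i)] $L\in\BOX_\infty$;
\item[(ii)] $L\in\Csub(\bD)$;
\item[(iii)] $L$ satisfies \Di, \Z1, \Z2, and \Z3;
\item[(iv)] $L$ embeds into a product of Helly lattices.
\end{itemize}
Thus $\BOX_\infty=\Csub(\bD)$ is a finitely based, locally finite variety.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear, (ii)$\Rightarrow$(iii)
follows from Lemmas~\ref{L:Int} and~\ref{L:Sat}, and
(iii)$\Leftrightarrow$(iv) from Lemma~\ref{L:Sat} and
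Proposition~\ref{P:Subd}. By Lemma~\ref{L:Helly}(ii), the variety defined
by (iii) is locally finite. So it suffices to prove (iii)$\Rightarrow$(i)
for finite $L$. By Proposition~\ref{P:Subd}, we may assume that $L$ is a
finite Helly lattice. For $d$ large enough, $L$ has a full $d$-grid made
of chains with at most one element, and Lemma~\ref{L:G2H} applies.
\end{proof}

\begin{theorem}\label{T:Main}
For every positive integer $d$, the class $\BOX_d$ is a finitely based
variety. It is defined by \Di, \Z1--\Z3, and finitely many identities in
$N(d)+3$ variables.
\end{theorem}

\begin{proof}
The variety generated by $\BOX_d$ is locally finite. To see that it equals
$\BOX_d$, it suffices to show that each of its finite, subdirectly
irreducible, nondistributive members $K$ lies in $\BOX_d$. By
Proposition~\ref{P:Subd}, $K$ is a Helly lattice. By J\'onsson's Lemma and
local finiteness, there are $D\in\cT_d$, a finite sublattice $K_1$ of
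$\Int(D)$, and a surjective homomorphism $\pi\colon K_1\to K$. By
Lemma~\ref{L:Zero}, $\pi^{-1}\{0\}=\{\es\}$. So $K_1$ is a Helly lattice,
and it has a full $d$-grid by Lemma~\ref{L:H2G}.

Let $\gamma(a)$ be the largest preimage of $a\in K$. The map $\gamma$ is an
order-embedding that sends $\M(K)$ into $\M(K_1)$. It sends walls to
walls, because $X\cap Y=\es$ is equivalent to $\pi(X)\wedge\pi(Y)=0$.
Hence the preimages in $\M(K)$, under $\gamma$, of the chains of our grid
form a full $d$-grid of $K$. By Lemma~\ref{L:G2H}, $K\in\BOX_d$.

Put $n=N(d)+3$. We show next that a finite Helly lattice $K\notin\BOX_d$
has an $n$-generated sublattice outside $\BOX_d$. By
Corollary~\ref{C:Crit}, some $m\in\M(K)$, with a meet-cover $(u,v)$, is an
entry of no $d$-grid. If $m$ is a component of a wall, then $\W(K)$ has no
$d$-covering at all, and we put $A=\W(K)$ and $B=\es$. Otherwise put
\[
A=\{(x,y)\in\W(K)\mid x\leq m\},\qquad B=\{(x,y)\in\W(K)\mid x\geq m\}.
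\]
In both cases $A\cap B=\es$ and, by Lemma~\ref{L:GridCov}, $\W(K)$ is not
good. By the Covering Lemma, some symmetric $Q\subseteq\W(K)$ with
$|Q|\leq N(d)$ is not good.

Let $K_0$ be generated by $m$, $u$, $v$, and the first components of the
members of $Q$. It contains $u\wedge v=0$, so it is a Helly lattice. The
element $m$ is meet-irreducible and nonprime in $K_0$, and
$Q\subseteq\W(K_0)$. If $K_0\in\BOX_d$, then Corollary~\ref{C:Crit} and
Lemma~\ref{L:GridCov} give a covering of $\W(K_0)$ whose restriction shows
that $Q$ is good. Hence $K_0\notin\BOX_d$.

Let $\VV$ be the subvariety of $\BOX_\infty$ defined by the $n$-variable
identities of $\BOX_d$. As $\BOX_\infty$ is locally finite, finitely many
of them suffice. We have just shown that all finite Helly lattices in
$\VV$ lie in $\BOX_d$. By Proposition~\ref{P:Subd}, so do all finite
members of $\VV$. Therefore $\VV=\BOX_d$.
\end{proof}

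\begin{corollary}
The inclusion $\BOX_d\subseteq\BOX_{d+1}$ is proper for every $d\geq1$.
\end{corollary}

\begin{proof}
The walls of $\Int(\{0,1\}^{d+1})$ are the pairs of opposite facets of the
cube. They form an antichain with $2d+2$ elements, so there is no $d$-grid.
The facets are nonprime, and Corollary~\ref{C:Crit} applies.
\end{proof}

Recall that a lattice is \emph{join-semidistributive} if $x\vee y=x\vee z$
implies $x\vee y=x\vee(y\wedge z)$.

\begin{corollary}\label{C:SD}
The join-semidistributive members of $\Csub(\bD)$ form a finitely based
variety, generated by the finite Helly lattices that it contains. A finite
Helly lattice is join-semidistributive if and only if every
meet-irreducible element is comparable with a component of every wall.
\end{corollary}

\begin{proof}
Quotients of finite join-semidistributive lattices are
join-semidistributive, since taking least preimages preserves joins. By
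local finiteness, our class is a variety. It is finitely axiomatizable by
Theorem~\ref{T:Inf}, hence finitely based by compactness. The statement on
generators follows from Proposition~\ref{P:Subd}.

Let $(u,v)$ be a wall of a finite join-semidistributive Helly lattice.
Suppose that $m$ is maximal among the meet-irreducible elements comparable
with neither $u$ nor $v$. If $m^*\wedge u$ and $m^*\wedge v$ are both
nonzero, then each joins with $m$ to $m^*$ by Lemma~\ref{L:Helly}(i),
while their meet is $0$. This is impossible, so, say, $m^*\wedge u=0$. Take
a wall $(m_1,u_1)$ with $m_1\geq m^*$ and $u_1\geq u$. Then $m_1$ is not
comparable with $u$, so it is comparable with $v$. As $(u,v)$ is a wall,
we get $m\leq m_1\leq v$, a contradiction.

Conversely, let $x\vee y=x\vee z>x\vee(y\wedge z)$ in a finite Helly
lattice. Take $m$ maximal with $x\vee(y\wedge z)\leq m$ and
$x\vee y\nleq m$. Then $m$ is meet-irreducible, $y,z\leq m^*$, and $(y,z)$
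is a meet-cover of $m$. So there is a wall $(u,v)$ with $y\leq u$ and
$z\leq v$. We have $u\nleq m$, and $m<u$ would give $z\leq u\wedge v=0$.
Likewise, $m$ is not comparable with $v$.
\end{proof}

\section{The size of a representation by chains}

\begin{theorem}\label{T:Size}
Every finite $L\in\CC$ with $|\J(L)|=n$ has a bound-preserving embedding
into a product $\prod_{i\in I}\Co(T_i)$, where the $T_i$ are chains and
\[
\sum_{i\in I}|T_i|\leq\left\lfloor\frac{(n+1)^2}{4}\right\rfloor.
\]
For every $n\geq4$, some such $L$ has no embedding, bound-preserving or
not, with a smaller sum.
\end{theorem}

\begin{proof}
By \cite[Lemmas~7.1--7.3]{SW3}, each $a\in\J(L)$ lies in a set
$J_a\subseteq\J(L)$ carrying a total order for which
$x\mapsto\{b\in J_a\mid b\leq x\}$ is a bound-preserving homomorphism
$L\to\Co(J_a)$. Take a minimal subfamily of the $J_a$ with union $\J(L)$,
say with $r$ members. The corresponding homomorphisms define an embedding.
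Each member has an element lying in no other member, so each has at most
$n-r+1$ elements. The sum is thus at most $r(n+1-r)\leq(n+1)^2/4$.

For the lower bound, put $k=\lfloor n/2\rfloor\geq2$ and $r=n-k$. Consider
the convex subsets $X$ of the chain $1<*<2<\dots<k$ such that $*\in X$
implies $1\in X$. They form a sublattice $H$, a copy of the lattice
$L_{1,k-1}$ of \cite{SW3}, and $X\mapsto X\setminus\{*\}$ is a homomorphism
from $H$ to $\Co(\{1,\dots,k\})$. Put
\[
L=\{(X_1,\dots,X_r)\in H^r\mid
X_1\setminus\{*\}=\dots=X_r\setminus\{*\}\}.
\]
This lattice has $n$ join-irreducible elements. They are the
$e_j=(\{j\},\dots,\{j\})$ for $1\leq j\leq k$, and the $a_i$ for
$1\leq i\leq r$, where $a_i$ has $\{1,*\}$ in place $i$ and $\{1\}$
elsewhere. For $j\geq2$,
\[
e_1<a_i\leq e_1\vee e_2,\qquad a_i\wedge e_j=0,\qquad e_2\leq e_1\vee e_j.
\]

Embed $L$ into a product of lattices $\Co(T)$ with $T$ a chain, and fix
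$i$. Since $a_i\nleq\bigvee_{h\neq i}a_h$, some coordinate
$x\mapsto\bar x\in\Co(T)$ satisfies $\bar a_i\nsubseteq\bar a_h$ for all
$h\neq i$. In particular, $\bar a_i\neq\bar e_1$. If
$\bar e_1\cup\bar e_2$ were convex, we would get
$\bar a_i\subseteq\bar e_1\cup(\bar a_i\cap\bar e_2)=\bar e_1$. So
$\bar e_1$ and $\bar e_2$ are nonempty and disjoint, and $\bar0=\es$. It
follows that $\bar e_1,\dots,\bar e_k,\bar a_i\setminus\bar e_1$ are
nonempty and pairwise disjoint, so $|T|\geq k+1$.

Up to reversing $T$, all the $\bar a_h$ are initial segments of
$\bar e_1\vee\bar e_2$. Hence $\bar a_i$ properly contains all the others,
so the coordinate determines $i$. The sum is therefore at least
$r(k+1)=\lfloor(n+1)^2/4\rfloor$.
\end{proof}

\section{Two examples}

Let $A$ and $B$ be nontrivial bounded lattices. Call an upper subset $R$
of $A\op\times B$ \emph{admissible} if $(1,b)\in R$ holds exactly for
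$b=1$, and $(a,0)\in R$ exactly for $a=0$; the bounds are those of $A$
and $B$. Adding a zero $\bot$ to $R$ gives a lattice $K(R)$. Its
operations are those of $A\op\times B$, except that a meet falling outside
$R$ becomes $\bot$.

\begin{lemma}\label{L:KR}
Let $R$ be admissible.
\begin{itemize}
\item[(i)] If $R=\{(a,b)\mid\alpha(a)\leq\beta(b)\}$ for embeddings
$\alpha\colon A\to L$ and $\beta\colon B\to L$, then $K(R)$ embeds into
$\Int(L)$.
\end{itemize}
Suppose further that $A$ and $B$ are finite and simple, with more than two
elements.
\begin{itemize}
\item[(ii)] The lattice $K(R)$ is simple.
\item[(iii)] Let $L$ belong to a self-dual variety $\VV$. Let
$a\mapsto X_a$ and $b\mapsto Y_b$ be homomorphisms from $A\op$ and $B$ to
$\Int(L)$ such that $X_a\cap Y_b\neq\es$ exactly when $(a,b)\in R$. Then
there are embeddings $\alpha,\beta$ of $A,B$ into a subdirectly
irreducible $S\in\VV$ with $\alpha(a)\leq\beta(b)$ for all $(a,b)\in R$.
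\end{itemize}
\end{lemma}

\begin{proof}
(i) Send $(a,b)$ to $[\alpha(a),\beta(b)]$ and $\bot$ to $\es$.

(ii) An element of $K(R)$ is determined by its joins with $(1,1)$ and
$(0,0)$. So a nonzero congruence collapses one of the simple filters
$A\op\times\{1\}$ and $\{0\}\times B$, by symmetry the first. Meeting with
$(0,b)$ gives $\bot\equiv(0,b)$ for all $b\neq1$. The unit of $B$ is a join
of two smaller elements, as otherwise $B$ would have a two-element
quotient. So the congruence is total.

(iii) All $X_a$ and $Y_b$ are nonempty, and $X_1\cap Y_0=\es$. Replacing
$L$ by $L\op$ if needed, we get $\min X_1\nleq\max Y_0$. The maps
$\alpha(a)=\min X_a$ and $\beta(b)=\max Y_b$ are homomorphisms from $A$
and $B$ to $L$, and they satisfy the required inequalities. Pass to a
subdirectly irreducible quotient $S$ of $L$ in which
$\alpha(1)\nleq\beta(0)$. As $\alpha(0)\leq\beta(0)$ and
$\alpha(1)\leq\beta(1)$, neither map is constant in $S$, so both are
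embeddings.
\end{proof}

We shall use a theorem of B.~J\'onsson \cite{J79}: a variety of lattices
is finitely based if its finitely subdirectly irreducible members form a
finitely axiomatizable class. A \emph{tolerance} is a reflexive, symmetric
relation compatible with the operations.

\begin{theorem}\label{T:Ex1}
There is a self-dual, finitely based, locally finite variety $\VV$ of
lattices such that $\Csub(\VV)$ is not finitely based.
\end{theorem}

\begin{proof}
For a lattice $L$ of length at most $3$, let $\Gamma(L)$ be the
comparability graph of $L\setminus\{0,1\}$. Let $\cP$ consist of those $L$
for which all degrees in $\Gamma(L)$ are at most $2$, and let $\VV$ be the
variety generated by $\cP$. The class $\cP$ is closed under duals,
sublattices, and ultraproducts. If $G$ is a set of vertices of
$\Gamma(L)$, with $L\in\cP$, then $G$, the bounds, and the vertices with
two neighbors in $G$ form a sublattice. So $\VV$ is locally finite.

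\smallskip\noindent\textbf{Step 1: $\VV$ is finitely based.}
Let $L\in\cP$ with $|L|\geq13$. At most five vertices lie within distance
$2$ of a given one. Hence every vertex lies in a copy of the diamond $M_3$
with bounds $0$ and $1$. So a tolerance that relates a vertex to a bound
relates $0$ to $1$. The same conclusion holds if it relates the ends $p<e$
of an edge that is not a whole component: if, say, $q<e$ is another edge,
then $q=q\wedge e$ is related to $q\wedge p=0$.

It follows that the congruences of $L$, other than the total one, are
exactly those obtained by collapsing some one-edge components. Thus every
proper nontrivial quotient of $L$ lies in $\cP$ and has an isolated
vertex. By J\'onsson's Lemma, the finitely subdirectly irreducible members
of $\VV$ with at least $13$ elements are the members of $\cP$ of that size
with at most one one-edge component. There are only finitely many smaller
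ones, so J\'onsson's theorem applies.

\smallskip\noindent\textbf{Step 2: polygons are projective.}
For $n\geq6$, let $P_n\in\cP$ be the face lattice of an $n$-gon, so that
$\Gamma(P_n)$ is a $2n$-cycle. A tolerance other than equality relates two
distinct comparable elements, so on $P_n$ it relates $0$ to $1$. We show
that every surjective homomorphism $\pi\colon F\to P_n$ with $F\in\VV$ has
a section.

We may assume that $F$ is finite and that no proper sublattice maps onto
$P_n$. Suppose that $\pi$ is not injective. Then there is a homomorphism
$\sigma$ from $F$ onto a subdirectly irreducible lattice $S$ with
$\ker\pi\nsubseteq\ker\sigma$. Consider the tolerance
$\{(\pi(x),\pi(y))\mid\sigma(x)=\sigma(y)\}$. If it relates $0$ to $1$,
then one class of $\ker\sigma$, being a convex sublattice, maps onto
$P_n$. This contradicts minimality. Otherwise the tolerance is equality,
and $P_n$ is a proper quotient of $S$. This contradicts Step~1, as
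$\Gamma(P_n)$ has no isolated vertex.

\smallskip\noindent\textbf{Step 3: lattices outside $\Csub(\VV)$.}
Let $A=P_n$ and $B=P_{n+1}$, fix atoms $p\in A$ and $q\in B$, and define
the admissible set
\begin{equation}\label{E:R}
R_n=\{(a,b)\mid a=0,\text{ or }b=1,\text{ or }(a=p\text{ and }q\leq b)\}.
\end{equation}
The lattice $K(R_n)$ is simple and has length at least $4$, so it is not
in $\VV$. Suppose that it lies in $\Csub(\VV)$. By J\'onsson's Lemma, it is
the image, under a homomorphism $\pi$, of a sublattice $K_1$ of some
$\Int(L)$ with $L\in\VV$. By Lemma~\ref{L:Zero},
$\pi^{-1}\{\bot\}=\{\es\}$. If $\pi(X)=(1,1)$, then $K_1\cap\up X$ belongs
to $\VV$ and maps onto $A\op\times\{1\}\cong P_n$. Step~2 gives a
homomorphism $a\mapsto X_a$ on $A\op$ with $\pi(X_a)=(a,1)$. Similarly,
there is a homomorphism $b\mapsto Y_b$ with $\pi(Y_b)=(0,b)$.

Now Lemma~\ref{L:KR}(iii) and Step~1 give embeddings $\alpha,\beta$ of
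$A,B$ into some $S\in\cP$, with $\alpha(p)\leq\beta(q)$. As $S$ has length
$3$, these two elements are atoms, hence equal. One component of
$\Gamma(S)$ thus contains cycles of lengths $2n$ and $2n+2$. This is
impossible with degrees at most $2$.

\smallskip\noindent\textbf{Step 4: their ultraproduct.}
A nonprincipal ultraproduct of the $K(R_n)$ has the form $K(R)$. Here $R$
is defined by \eqref{E:R} from lattices $A,B\in\cP$ whose graphs are
disjoint unions of two-way infinite paths. Form $L\in\cP$ from $A$ and $B$
by identifying their bounds, and identifying the path through $p$ with the
path through $q$ so that $p=q$. Let $\alpha$ and $\beta_1$ be the
inclusions. Let $\beta_2$ be $\beta_1$ followed by the reflection of the
common path about $q$. Then $\alpha(a)\leq\beta_1(b)$ and
$\alpha(a)\leq\beta_2(b)$ both hold exactly when $(a,b)\in R$. By
Lemma~\ref{L:KR}(i), $K(R)$ embeds into $\Int(L\times L)$.

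So the complement of $\Csub(\VV)$ is not closed under ultraproducts, and
$\Csub(\VV)$ is not finitely based.
\end{proof}

\begin{theorem}\label{T:Ex2}
There is a self-dual, finitely generated, finitely based variety $\VV$ such
that the class of lattices embeddable into products of lattices
$\Csub(L)$, with $L\in\VV$, is not closed under homomorphic images.
\end{theorem}

\begin{proof}
Let $A=M_{3,3}$. This simple, self-dual lattice is the union of two
diamonds $I=\dn e$ and $F=\up c$, where $e$ covers $c$. Put
\[
\hat A=(I\times\{0\})\cup(F\times\{1\}),
\]
a subdirect product of $A$ and $\{0,1\}$. Add to $\hat A$ a doubly
irreducible element $w$ with lower cover $0$ and upper cover $(c,1)$. Let
$B$ consist of three copies of the resulting lattice, with their zeros
identified and their units identified.

The lattice $B$ is simple. Indeed, every element lies in a diamond with
bounds $0$ and $1$, so it suffices to show that a nonzero congruence
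identifies $0$ with another element. It collapses a covering pair in one
of the copies. If $w\equiv(c,1)$, then $0\equiv(c,0)$. If the pair lies in
$\hat A$, then, by congruence distributivity, the congruence contains the
kernel of one of the two projections of $\hat A$. So either $0\equiv(c,0)$,
or $(c,0)\equiv(c,1)$ and hence $0\equiv w$.

The lattice $A$ does not embed into $B$. Indeed, $A\setminus\{0,1\}$ is
connected and generates $A$, so an image of $A$ would lie in one copy of
$\hat A\cup\{w\}$. There, $w$ lies in no diamond, because the elements
incomparable with it belong to $I\times\{0\}$. So the image would lie in
$\hat A$ and, being simple, in $I\times\{0\}$ or $F\times\{1\}$. These are
too small.

Let $\VV$ be generated by $B$ and $B\op$. Like every finitely generated
lattice variety, it is finitely based \cite{Mc}. Define admissible sets
$R\subseteq A\op\times B$ and $\hat R\subseteq\hat A\op\times B$ by the
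condition ``$a=0$ or $b=1$''. Embed $\hat A$ into $B\times B$ using two
different copies, and embed $B$ diagonally. By Lemma~\ref{L:KR}(i),
$K(\hat R)$ embeds into $\Int(B\times B)$. The projection $\hat A\to A$
sends only $0$ to $0$, so it induces a homomorphism from $K(\hat R)$ onto
$K(R)$.

The lattice $K(R)$ is simple and larger than $B$, so it is not in $\VV$.
If it belonged to our class, it would embed into one $\Int(L)$ with
$L\in\VV$, and $\bot$ would go to $\es$ by Lemma~\ref{L:Zero}. By
Lemma~\ref{L:KR}(iii), $A$ and $B$ would then embed into one subdirectly
irreducible $S\in\VV$. J\'onsson's Lemma forces $S\cong B$ or
$S\cong B\op$, and neither contains a copy of $A$.
\end{proof}

\section{Open problems}

\begin{problem}
How many variables does a basis of $\BOX_d$ need? Can $N(d)$ be chosen
linear in $d$?
\end{problem}

The variety constructed for Theorem~\ref{T:Ex1} is neither finitely
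generated nor modular.

\begin{problem}
Is $\Csub(\VV)$ finitely based when $\VV$ is finitely generated, or when
$\VV$ is the variety of all modular lattices?
\end{problem}

\begin{thebibliography}{99}

\bibitem{DF} P. Douka and V. Felouzis, \emph{Lattices which can be
represented as lattices of intervals}, arXiv:math/0609114.

\bibitem{Ep} D. Eppstein, \emph{The lattice dimension of a graph},
European J. Combin. \textbf{26} (2005), 585--592.

\bibitem{Fl} T. Fleiner, \emph{Covering a symmetric poset by symmetric
chains}, Combinatorica \textbf{17} (1997), 339--344.

\bibitem{Hu} A.\,P. Huhn, \emph{Schwach distributive Verb\"ande.~I},
Acta Sci. Math. (Szeged) \textbf{33} (1972), 297--305.

\bibitem{J67} B. J\'onsson, \emph{Algebras whose congruence lattices are
distributive}, Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{J79} B. J\'onsson, \emph{On finitely based varieties of
algebras}, Colloq. Math. \textbf{42} (1979), 255--261.

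\bibitem{LP} L. Lov\'asz and M.\,D. Plummer, \emph{Matching Theory},
North-Holland, Amsterdam, 1986.

\bibitem{Mc} R. McKenzie, \emph{Equational bases for lattice theories},
Math. Scand. \textbf{27} (1970), 24--38.

\bibitem{SW1} M. Semenova and F. Wehrung, \emph{Sublattices of lattices of
order-convex sets, I. The main representation theorem}, J. Algebra
\textbf{277} (2004), 825--860.

\bibitem{SW2} M. Semenova and F. Wehrung, \emph{Sublattices of lattices of
order-convex sets, II. Posets of finite length}, Internat. J. Algebra
Comput. \textbf{13} (2003), 543--564.

\bibitem{SW3} M. Semenova and F. Wehrung, \emph{Sublattices of lattices of
order-convex sets, III. The case of totally ordered sets}, Internat. J.
Algebra Comput. \textbf{14} (2004), 357--387; arXiv:math/0501339.

\bibitem{SZ} M. Semenova and A. Zamojska-Dzienio, \emph{On lattices
embeddable into lattices of order-convex sets. Case of trees}, Internat.
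J. Algebra Comput. \textbf{17} (2007), 1667--1712.

\bibitem{Sh} M. Sholander, \emph{Medians, lattices, and trees}, Proc.
Amer. Math. Soc. \textbf{5} (1954), 808--812.

\bibitem{Sl} V. Slav\'\i k, \emph{On the variety $\mathrm{Csub}(D)$},
Comment. Math. Univ. Carolin. \textbf{32} (1991), 431--434.

\end{thebibliography}

\end{document}
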